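\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mSpec}{mSpec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\thick}{thick}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
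\newcommand{\p}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Gluing and descent for cotilting and tilting]{Gluing and descent for cotilting and tilting over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every commutative ring $R$, we show that colocalization is a bijection between equivalence classes of $n$-cotilting $R$-modules and of compatible families of $n$-cotilting $R_\m$-modules, with the product as its inverse. Cofinite type is not assumed. Compatibility consists of agreement on overlaps and a closedness condition on $\Spec R$, which cannot be omitted even when $\Spec R$ is noetherian. The theorem holds for all flat covers and all pure-injective cosilting objects. For tilting modules, we invert the correspondence by a special precover of the direct sum. We also prove that $n$-tilting modules descend along every faithfully flat ring homomorphism, answering a question of Hrbek, \v{S}\v{t}ov\'\i\v{c}ek and Trlifaj. More generally, bounded silting complexes descend along every pure ring homomorphism.
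\end{abstract}

\maketitle

\section*{Introduction}

A cotilting module $C$ over a commutative ring $R$ can be studied through its colocalizations $\Hom_R(R_\m,C)$ at the maximal ideals. This method goes back to Bazzoni's work on Pr\"ufer domains \cite{B}. For noetherian $R$, Trlifaj and \c{S}ahinkaya \cite{TS} determined which families of cotilting $R_\m$-modules arise in this way. Hrbek, Hu and Zhu \cite{HHZ} extended their theorem to cosilting objects of cofinite type over any commutative ring. Both results express compatibility of a family through the subsets of $\Spec R$ that classify objects of cofinite type. They therefore do not reach the other cotilting modules, which exist already over valuation domains \cite{B}.

Here we remove the hypothesis of cofinite type (Theorem \ref{glue} and Corollary \ref{stalks}). A family of cotilting modules comes from $R$ exactly when its members agree on overlaps and every coherent functor has Zariski closed support on the associated classes. The same criterion applies to pure-injective cosilting objects, and the localizations $R_\m$ may be replaced by any flat cover. For finite covers the closedness condition is automatic. For the cover by stalks it is not, and it cannot be read off from the injective modules and residue fields in the classes (Examples \ref{ex1} and \ref{ex2}).

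On the tilting side, two questions were left open. First, \cite{TS} and \cite{HHZ} give no construction of a tilting module from its localizations. We obtain it as a special precover of their direct sum (Theorem \ref{tiltglue}). Second, it was asked in \cite{HST} whether $T$ must be $n$-tilting when $T\otimes_RS$ is $n$-tilting for a faithfully flat $R$-algebra $S$. This was proved there for $n\le1$, for noetherian $R$, and in one further case. Breaz \cite{Br} treated two-term silting complexes. Breaz, Hrbek and Modoi \cite{BHM} treated bounded silting complexes under the assumption that $S$ generates $\Der(R)$ as a localizing subcategory, which holds for instance when $|R|<\aleph_\omega$; see \cite{BMM} for transfer along more general adjunctions. We prove descent with no restriction on $R$ or $n$, and along all pure ring homomorphisms (Theorem \ref{descent}). The main new step is Lemma \ref{generation}, which descends the generating property.

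\section*{Preliminaries}

All rings are commutative and unital. The derived category $\Der(R)$ is indexed cohomologically. For an $R$-algebra $S$ and $X\in\Der(R)$ we put
$$X_S=X\lot_RS,\qquad X^S=\RHom_R(S,X),$$
and we regard objects over $S$ as objects over $R$ by restriction. For $Y\in\Der(S)$, adjunction gives $\Hom_S(X_S,Y)\cong\Hom_R(X,Y)$ and $\Hom_S(Y,X^S)\cong\Hom_R(Y,X)$. Between complexes, $\Hom$ is taken in the derived category. As usual, $\Add X$ and $\Prod X$ consist of the summands of coproducts and of products of copies of $X$.

Let $\cS$ be a set of bounded complexes of finitely generated projective modules. An \emph{$\cS$-cell complex} is a complex $Q$ with a decomposition $Q=\bigoplus_{b\in B}Q_b$ as a graded module and a function $\rho\colon B\to\omega$ such that
$$d(Q_b)\subseteq Q_b\oplus\bigoplus_{\rho(c)<\rho(b)}Q_c,$$
and each $Q_b$, with the induced differential, lies in $\cS$. A subset $B'\subseteq B$ is \emph{closed} if $Q_{B'}=\bigoplus_{b\in B'}Q_b$ is a subcomplex; we then call $Q_{B'}$ closed too, and \emph{finite} if $B'$ is finite. Unions of closed sets are closed. By induction on $\rho(b)$, each $b$ lies in a finite closed set. If $B'\subseteq B''$ are closed, then $Q_{B''}/Q_{B'}$ is an $\cS$-cell complex. Every complex has a \emph{cell resolution}, that is, a quasi-isomorphism from an $\{R[j]\mid j\in\mathbb Z\}$-cell complex.

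We use Eklof's lemma in the following form. Suppose $Q$ is the union of a continuous well-ordered chain of closed subcomplexes starting at $0$, and all chain maps from the consecutive factors to $Y$ are null-homotopic. Then so are all chain maps $Q\to Y$, as one sees by extending a null-homotopy step by step. In particular, cell complexes are homotopically projective, and $\Hom(\cS,Y)=0$ implies $\Hom(Q,Y)=0$.

\medskip
Sections 1 and 2 treat two settings at once. In the \emph{module setting}, an object over $R$ is a module, and \emph{small} means finitely presented. In the \emph{derived setting}, an object over $R$ is an object of $\Der(R)$, \emph{small} means perfect, and direct limits are those of direct systems of complexes. A morphism $f\colon K\to L$ of small objects defines a \emph{coherent functor}
$$F_f(X)=\Coker\big(\Hom(L,X)\to\Hom(K,X)\big)$$
with values in $R$-modules. A class is \emph{definable} if it consists of the objects annihilated by some set of coherent functors. The following facts are standard; see \cite{P} and \cite{L} for background.
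\begin{itemize}
\item[(P1)] Coherent functors commute with products and direct limits, and $F(X\otimes_RM)\cong F(X)\otimes_RM$ for flat $M$.
\item[(P2)] A morphism $u$ is a pure monomorphism if and only if $F(u)$ is injective for all coherent $F$. Flat base change and restriction preserve pure monomorphisms. Hence, for flat $S$, restriction and $(-)^S$ preserve pure-injectivity.
\item[(P3)] Let $f\colon K\to L$ and $x\colon K\to K'$ be morphisms of small objects, and let $f'\colon K'\to L'$ be the (homotopy) pushout of $f$ along $x$. Then $g\colon K'\to X$ factors through $f'$ if and only if $gx$ factors through $f$. Taking $x=s\cdot\mathrm{id}_K$ shows that $sF_f\cong F_{f'}$ is coherent for each $s\in R$.
\item[(P4)] If $C$ is pure-injective, then $\RHom_R(-,C)$ turns pure exact sequences of modules into split triangles. Hence $C^S\in\Prod C$ over $R$ when $S$ is flat, and $C$ is a summand of $C^S$ when $S$ is faithfully flat. In particular, $C^S=\Hom_R(S,C)$ for a pure-injective module $C$ and flat $S$.
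\end{itemize}
Thus definable classes are closed under products, direct limits, pure subobjects, and tensoring with flat modules.

\medskip
A module $C$ is \emph{$n$-cotilting} if
\begin{itemize}
\item[(C1)] its injective dimension is at most $n$;
\item[(C2)] $\Ext^j_R(C^\kappa,C)=0$ for all $j>0$ and all cardinals $\kappa$;
\item[(C3)] there is an exact sequence $0\to C_n\to\dots\to C_0\to W\to0$ with all $C_j\in\Prod C$ and $W$ an injective cogenerator.
\end{itemize}
For any object $C$, let $\cD_C$ be the class of objects $X$ with $\Hom_{\Der(R)}(X,C[j])=0$ for all $j>0$. In the module setting this is the usual class ${}^\perp C$. A cotilting module $C$ is pure-injective and $\cD_C$ is definable \cite{S}, \cite[Chapter 15]{GT}. In the derived setting, a pure-injective $C$ is \emph{cosilting} if and only if $C\in\cD_C$, the class $\cD_C$ is closed under products, and $C$ \emph{cogenerates}, meaning that $\RHom_R(X,C)=0$ implies $X=0$ \cite[\S3]{BHM}. Then $\cD_C$ is again definable \cite[Theorem 4.6]{L}. In both settings, $C$ and $C'$ are \emph{equivalent} if $\cD_C=\cD_{C'}$.

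The notion of an \emph{$n$-tilting} module is dual to (C1)--(C3). Its tilting class is $T^\perp=\{M\mid\Ext^j_R(T,M)=0\text{ for all }j>0\}$, and two tilting modules are equivalent if their classes coincide. A \emph{silting complex} is an object $T$ isomorphic to a bounded complex of projectives such that $R\in\thick(\Add T)$ and $\Add T$ is contained in
$$\cY_T=\{X\in\Der(R)\mid\Hom(T,X[j])=0\text{ for all }j>0\}.$$
A module of projective dimension at most $n$ is $n$-tilting if and only if it is silting \cite[\S2]{MV}. We need two facts about a silting complex $T$.
\begin{itemize}
\item[(S1)] If $T$ is a complex of projectives in degrees $-n,\dots,0$, then $\Der^{\le-n}\subseteq\cY_T\subseteq\Der^{\le0}$ \cite[\S4]{AMV}.
\item[(S2)] (Finite type \cite{MV}, based on \cite{BS}.) There is a set $\cS$ of perfect complexes, closed under $[-1]$, such that $Y\in\cY_T$ if and only if $\Hom(L,Y[1])=0$ for all $L\in\cS$.
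\end{itemize}
The condition in (S2) says that $\RHom(L,Y)\in\Der^{\le0}$ for all $L\in\cS$. So $\cY_T$ is definable, and it is closed under coproducts and under $-\lot_RM$ for $M\in\Der^{\le0}$.

\section{Gluing of definable classes}

If $\cD$ is a definable class over $R$ and $S$ is a flat $R$-algebra, let $\cD|_S$ be the class of objects over $S$ whose restriction lies in $\cD$. It is definable, since $F_f(Y)\cong F_{f\otimes S}(Y)$ for $Y$ over $S$. We begin with two standard arguments from the model theory of modules.

\begin{lemma}\label{standard}
Let $\cY$ be a definable class over a flat $R$-algebra $S$.
\begin{itemize}
\item[(a)] If $F$ is a coherent functor over $R$, then $\bigcup_{Y\in\cY}\Supp_RF(Y)=V(\mathfrak a)$, where $\mathfrak a=\bigcap_{Y\in\cY}\Ann_RF(Y)$.
\item[(b)] Let $X$ be an object over $R$ that is annihilated by every coherent functor over $R$ which annihilates $\cY$. Then $X$ is a pure subobject, over $R$, of a member of $\cY$.
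\end{itemize}
\end{lemma}

\begin{proof}
(a) The inclusion $\subseteq$ is clear. Let $\p\supseteq\mathfrak a$. For each $s\notin\p$ choose $Y_s\in\cY$ and $y_s\in F(Y_s)$ with $sy_s\neq0$. Then no element outside $\p$ annihilates $(y_s)\in F(\prod_sY_s)$.

(b) Write $X=\varinjlim K_\alpha$ with $K_\alpha$ small. In the derived setting, use the finite closed subcomplexes of a cell resolution and represent all morphisms by chain maps. Fix $f\colon K\to L$ and a morphism $x\colon K\to X$ that is nonzero in $F_f(X)$. After passing to a cofinal set of indices, $x$ lifts to compatible maps $x_\alpha\colon K\to K_\alpha$.

Let $f_\alpha$ be the pushout of $f$ along $x_\alpha$. By (P3), $F_{f_\alpha}(X)\ne0$. So there are $Y_\alpha\in\cY$ and $g_\alpha\colon K_\alpha\to Y_\alpha$ with $g_\alpha x_\alpha\neq0$ in $F_f(Y_\alpha)$. The $g_\alpha$ induce a morphism
$$g\colon X\to Y=\varinjlim_\alpha\prod_{\beta\ge\alpha}Y_\beta\in\cY,$$
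and $gx\ne0$ in $F_f(Y)=\varinjlim_\alpha\prod_{\beta\ge\alpha}F_f(Y_\beta)$. By (P2), the product of these morphisms over all pairs $(f,x)$ is a pure monomorphism.
\end{proof}

\begin{definition}\label{compat}
A \emph{cover} of $R$ is a family $(S_i\mid i\in I)$ of flat $R$-algebras such that the images of the $\Spec S_i$ cover $\Spec R$. Let $\cD_i$ be a definable class over $S_i$ for each $i$. For a coherent functor $F$ over $R$, put
$$Z(F)=\bigcup_{i\in I}\ \bigcup_{Y\in\cD_i}\Supp_RF(Y).$$
The family $(\cD_i)$ is \emph{compatible} if the following hold.
\begin{itemize}
\item[(O)] For all $i,j\in I$, including $i=j$, an object over $S_i\otimes_RS_j$ lies in $\cD_i$ through the first factor if and only if it lies in $\cD_j$ through the second.
\item[(Z)] $Z(F)$ is Zariski closed for every coherent functor $F$ over $R$.
\end{itemize}
The \emph{glued class} of the family is $\cD=\{X\mid X_{S_i}\in\cD_i\text{ for all }i\in I\}$.
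\end{definition}

By Lemma \ref{standard}(a), condition (Z) is automatic when $I$ is finite.

\begin{lemma}\label{overlap}
Assume that $(\cD_i)$ satisfies \textup{(O)}, and let $\cD$ be its glued class.
\begin{itemize}
\item[(a)] An object $Y$ over $S_i$ lies in $\cD_i$ if and only if its restriction lies in $\cD$.
\item[(b)] $Z(F)=\bigcup_{X\in\cD}\Supp F(X)$. If $F$ annihilates $\cD_i$, then $Z(F)$ is disjoint from the image of $\Spec S_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Y\in\cD_i$. Since $S_i\otimes_RS_j$ is flat over $S_i$, the object $Y\otimes_RS_j$ lies in $\cD_i$ through the first factor. By (O) it lies in $\cD_j$ through the second, so $Y\in\cD$. Conversely, if $Y\in\cD$, then $Y\otimes_RS_i$ lies in $\cD_i$ through the second factor, hence through the first. For the first structure, $Y$ is a summand of $Y\otimes_RS_i$, with the multiplication map as a retraction.

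(b) The inclusion $\subseteq$ follows from (a). Let $X\in\cD$ and $F(X)_\p\ne0$. Whenever $\p$ is in the image of $\Spec S_i$, the ring $(S_i)_\p$ is faithfully flat over $R_\p$, so $F(X_{S_i})_\p\neq0$ by (P1). As $X_{S_i}\in\cD_i$, this proves both remaining claims.
\end{proof}

\begin{theorem}\label{definable}
Let $(S_i)$ be a cover of $R$. The assignment $\cD\mapsto(\cD|_{S_i})$ is a bijection from the definable classes over $R$ to the compatible families of definable classes. Its inverse sends a family to its glued class.
\end{theorem}

\begin{proof}
Let $\cD$ be definable. The family $(\cD|_{S_i})$ clearly satisfies (O). Its glued class is $\cD$, because $F(X)=0$ if and only if $F(X)\otimes_RS_i=0$ for all $i$. Condition (Z) follows from Lemmas \ref{overlap}(b) and \ref{standard}(a).

Now let $(\cD_i)$ be compatible, with glued class $\cD$. By Lemma \ref{overlap}(a), it remains to show that $\cD$ is definable. Put $\mathfrak a(F)=\bigcap_{X\in\cD}\Ann F(X)$. We first claim that
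\begin{equation}\label{support}
Z(F)=V(\mathfrak a(F))\quad\text{for every coherent functor }F.
\end{equation}
The inclusion $\subseteq$ is clear. Let $\p\notin Z(F)$. By (Z), there is $s\notin\p$ with $Z(F)\subseteq V(s)$. By Lemma \ref{standard}(a), for each $i$ there is $k$ such that $s^kF$ annihilates $\cD_i$. Then $Z(s^kF)$ misses the image of $\Spec S_i$. So the sets $Z(s^kF)$, $k<\omega$, form a descending chain with empty intersection. They are closed by (Z) and (P3), and $\Spec R$ is quasi-compact, so one of them is empty. By Lemma \ref{overlap}(b), this gives $s^k\in\mathfrak a(F)\setminus\p$, which proves \eqref{support}.

Let $X$ be annihilated by all coherent functors that annihilate $\cD$. We must show that $X\in\cD$. Fix $i$, and let $F$ be a coherent functor over $R$ that annihilates $\cD_i$. For $s\in\mathfrak a(F)$, the functor $sF$ annihilates $\cD$; hence $\mathfrak a(F)F(X)=0$. By \eqref{support} and Lemma \ref{overlap}(b), $\mathfrak a(F)S_i=S_i$. Therefore $F(X_{S_i})\cong F(X)\otimes_RS_i=0$.

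By Lemma \ref{standard}(b), $X_{S_i}$ is a pure subobject over $R$ of a member of $\cD_i\subseteq\cD$. The class $\cD$ is closed under pure subobjects by (P2). So $X_{S_i}\in\cD$, and $X_{S_i}\in\cD_i$ by Lemma \ref{overlap}(a). As $i$ was arbitrary, $X\in\cD$.
\end{proof}

\begin{remark}
For the cover by stalks, the injectivity in Theorem \ref{definable} was observed in \cite[\S3]{HHZ}; the new part is the description of the image. The bijection preserves and reflects closure under extensions and under $[-1]$. It therefore also glues the coaisles of homotopically smashing t-structures, which are the definable classes with these two closure properties \cite[\S2]{HHZ}.
\end{remark}

\section{Colocalization and gluing of cotilting modules}

The derived part of the next lemma is contained in \cite{BHM}. We include the short proof.

\begin{lemma}\label{ascent}
Let $S$ be a flat $R$-algebra. If $C$ is an $n$-cotilting module (a pure-injective cosilting object) over $R$, then so is $C^S$ over $S$, and $\cD_{C^S}=\cD_C|_S$.
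\end{lemma}

\begin{proof}
The equality of classes holds by adjunction. So $\cD_{C^S}$ is closed under products, and it contains $C^S$ by (P4). In the derived setting, $C^S$ is pure-injective by (P2) and cogenerates by adjunction, so it is cosilting.

In the module setting we have just proved (C2), and (C1) follows by adjunction. The terms of the sequence in (C3) for $C$ are pure-injective, so the sequence stays exact under $\Hom_R(S,-)$. This gives (C3) for $C^S$, since $\Hom_R(S,W)$ is an injective cogenerator over $S$.
\end{proof}

Let $(S_i)$ be a cover. We call a family $(C_i)$ of cotilting modules or pure-injective cosilting objects over the $S_i$ \emph{compatible} if the family $(\cD_{C_i})$ is compatible. By Lemma \ref{ascent}, condition (O) then says that $C_i^{S_j}$ and $C_j^{S_i}$ are equivalent over $S_i\otimes_RS_j$. Two families are \emph{equivalent} if they are so termwise.

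\begin{theorem}\label{glue}
Let $R$ be a commutative ring, $(S_i\mid i\in I)$ a cover of $R$, and $n<\omega$.
\begin{itemize}
\item[(i)] If $C$ is an $n$-cotilting $R$-module, then $(C^{S_i})$ is a compatible family of $n$-cotilting modules, and $\prod_iC^{S_i}$ is an $n$-cotilting module equivalent to $C$.
\item[(ii)] If $(C_i)$ is a compatible family of $n$-cotilting modules, then $D=\prod_iC_i$ is an $n$-cotilting $R$-module, and $D^{S_i}$ is equivalent to $C_i$ for all $i$.
\item[(iii)] If $S$ is a faithfully flat $R$-algebra, $C$ is a pure-injective $R$-module, and $C^S$ is $n$-cotilting over $S$, then $C$ is $n$-cotilting.
\end{itemize}
In particular, $C\mapsto(C^{S_i})$ and $(C_i)\mapsto\prod_iC_i$ are mutually inverse bijections on equivalence classes. The same statements hold for pure-injective cosilting objects of the derived categories.
\end{theorem}

\begin{proof}
We start with (ii). For every $X$ and $j$ we have
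\begin{equation}\label{product}
\Hom_{\Der(R)}(X,D[j])\cong\prod_i\Hom_{\Der(S_i)}(X_{S_i},C_i[j]).
\end{equation}
So $\cD_D$ is the glued class of $(\cD_{C_i})$. By Theorem \ref{definable}, it is definable and $\cD_D|_{S_i}=\cD_{C_i}$. Hence it contains each $C_i$, and therefore every power of $D$.

In the derived setting, $D$ is pure-injective by (P2) and cogenerates by \eqref{product}, so it is cosilting. In the module setting, we have proved (C2), and \eqref{product} gives (C1). For (C3), take the product of the sequences given by (C3) for the $C_i$. It ends in a product $W=\prod_iW_i$ of injective cogenerators over the $S_i$. Since $\Hom_R(M,W)\cong\prod_i\Hom_{S_i}(M\otimes_RS_i,W_i)$, the module $W$ is an injective cogenerator over $R$. In both settings, $D^{S_i}$ is equivalent to $C_i$ by Lemma \ref{ascent}.

(i) By Lemma \ref{ascent} and Theorem \ref{definable}, the family is compatible and its glued class is $\cD_C$. Now apply (ii) and \eqref{product}.

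(iii) By adjunction, membership in $\cD_{C^S}$ depends only on the restriction to $R$. So the one-member family $(C^S)$ satisfies (O), and (Z) is automatic. By (ii), $C^S$ is $n$-cotilting (cosilting) over $R$. By (P4), $\Prod C=\Prod C^S$ over $R$, so $C$ has the same property.
\end{proof}

For the cover by stalks, compatibility takes a concrete form.

\begin{corollary}\label{stalks}
Let $R$ be a commutative ring and $n<\omega$. The assignment $C\mapsto(\Hom_R(R_\m,C)\mid\m\in\mSpec R)$ is a bijection from the equivalence classes of $n$-cotilting $R$-modules to the equivalence classes of families $(C(\m))$ of $n$-cotilting $R_\m$-modules that satisfy the following conditions.
\begin{itemize}
\item[(a)] For each prime $\p$, the cotilting class $\cC(\p)$ of the $R_\p$-module $\Hom_R(R_\p,C(\m))$ does not depend on the choice of $\m\supseteq\p$.
\item[(b)] For each homomorphism $f\colon K\to L$ of finitely presented $R$-modules, the following set is Zariski closed: the set of primes $\p$ such that some map from $K$ to a module in $\cC(\p)$ does not factor through $f$.
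\end{itemize}
The inverse is $(C(\m))\mapsto\prod_\m C(\m)$.
\end{corollary}

\begin{proof}
The rings $R_\p$ with $\p\subseteq\m\cap\m'$ form a cover of $R_\m\otimes_RR_{\m'}$. By Theorem \ref{definable} for this cover and Lemma \ref{ascent}, (O) is equivalent to (a). Assume (a), and let $\cD$ be the glued class. Then $\cC(\p)\subseteq\cD$, and $X_\p\in\cC(\p)$ for all $X\in\cD$. Since $F_f(X)_\p\cong F_f(X_\p)$, Lemma \ref{overlap}(b) shows that the set in (b) is $Z(F_f)$. Apply Theorem \ref{glue}.
\end{proof}

For families of cofinite type, our compatibility is equivalent to that of \cite{HHZ}, and to that of \cite{TS} when $R$ is noetherian. Indeed, each of these conditions characterizes the families that glue, because cofinite type is a local property \cite{HHZ}.

The next two examples show what changes beyond cofinite type. Like those of \cite{B}, they come from idempotent ideals. Recall that a torsion-free class that contains the ring and is closed under direct limits is a $1$-cotilting class \cite[Chapter 15]{GT}. For a domain $A$, let $t(M)$ be the torsion submodule of a module $M$. If $J=J^2$ is an ideal, then
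$$\cC(A,J)=\{M\mid J\,t(M)=0\}$$
is such a class, since $t$ is left exact, commutes with direct limits, and satisfies $t(\prod M_k)\subseteq\prod t(M_k)$. If $J\neq0$, the injective modules in $\cC(A,J)$ are precisely the torsion-free injectives, because the torsion part of an injective module is divisible.

\begin{example}\label{ex1}
Let $R=\bigcup_k\mathbb F_2[x^{1/2^k},y^{1/2^k}]$. Its spectrum is homeomorphic to $\Spec\mathbb F_2[x,y]$, hence noetherian, and all its primes are idempotent. Put $\cC(\m)=\cC(R_\m,\m R_\m)$. For non-maximal $\p\subset\m$, the $R_\p$-modules in $\cC(\m)$ are the torsion-free ones, so condition (a) of Corollary \ref{stalks} holds. For $f\colon R/xR\to0$, the set in (b) consists of the maximal ideals containing $x$. It is not closed, so the family does not glue.

Here the primes $\p$ with $E(R/\p)\notin\cC(\p)$ form the Thomason set $\Spec R\setminus\{0\}$. So the conditions of \cite{TS} and \cite{HHZ}, applied to this set, do not detect the failure.
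\end{example}

\begin{example}\label{ex2}
Let $V$ be a valuation domain whose value group is $\mathbb Q^2$, ordered lexicographically. Its primes $0\subset\p\subset\n$ are idempotent. Put
$$\cC_1=\cC(V,\p),\qquad\cC_2=\{M\in\cC_1\mid t(M)\in\cC(V/\p,\n/\p)\}.$$
By the same properties of $t$, the class $\cC_2$ is also $1$-cotilting. The two classes contain all three residue fields and the same injective modules. However, $V/aV\in\cC_1\setminus\cC_2$ for $a\in\n\setminus\p$.

Let $R$ be the ring of eventually constant sequences in $V$. Its maximal ideals are $\m_j$ for $j\le\omega$, where $\m_\omega$ corresponds to the limit. Each $R_{\m_j}$ is $V$, and no prime lies in two distinct $\m_j$. The constant family $\cC_1$ is compatible, since it comes from the cotilting class $\cC_1|_R$.

Now replace $\cC_1$ by $\cC_2$ at $\m_\omega$ only. Choose a coherent functor over $V$ that annihilates $\cC_2$ but not $\cC_1$, and let $F$ be its base change to $R$. Then $Z(F)$ contains all $\m_j$ with $j<\omega$, but not their limit point $\m_\omega$. So the new family does not glue, although its classes contain the same residue fields and injective modules as before.
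\end{example}

\begin{example}
Pure-injectivity cannot be omitted from the cosilting form of Theorem \ref{glue}(iii), even for bounded complexes of injectives. Let $R=\mathbb Z_{(p)}$, let $S$ be its completion, and put $C=R[1]\oplus\mathbb Z(p^\infty)$. As $\Hom_R(S,R)=0$, we have $C^S\cong\Ext^1_R(S,R)\oplus\Hom_R(S,\mathbb Z(p^\infty))$. The first summand is divisible, so $C^S$ is an injective cogenerator over $S$. But $\Hom(C,C[1])\neq0$, so $C$ is not cosilting.
\end{example}

\section{The tilting case}

Call a family of $R$-algebras $(S_i)$ \emph{pure} if $M\to\prod_iM\otimes_RS_i$ is injective for every module $M$. Covers are pure families. A single homomorphism $R\to S$ is pure in this sense if and only if it is a pure monomorphism of $R$-modules; it need not be flat. For a pure family and any $X\in\Der(R)$, the maps
\begin{equation}\label{inj}
H^j(X)\to\prod_iH^j(X_{S_i})
\end{equation}
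are injective. To see this, take $X$ to be a cell complex and apply purity to $\Coker d^{j-1}\supseteq H^j(X)$.

\begin{lemma}\label{generation}
Let $(S_i)$ be a pure family and $T$ a complex of projective $R$-modules in degrees $-n,\dots,0$ such that each $T_i=T_{S_i}$ is silting. Put
$$\cY=\{X\in\Der(R)\mid X_{S_i}\in\cY_{T_i}\text{ for all }i\}.$$
If $\cY\subseteq\cY_T$, then $T$ is silting.
\end{lemma}

\begin{proof}
By (S2), $\cY$ is closed under coproducts, summands, cones, and $-\lot_RM$ for $M\in\Der^{\le0}$. It contains $T$, so $\Add T\subseteq\cY_T$. By (S1) and \eqref{inj}, $\Der^{\le-n}\subseteq\cY\subseteq\Der^{\le0}$. It remains to prove that $R\in\thick(\Add T)$.

\smallskip
\emph{Claim. If $Z\in\cY$ and $\Hom(T,Z)=0$, then $Z[-1]\in\cY$.}

Fix $i$ and an exact sequence of $R$-modules $0\to M\to R^{(J)}\to S_i\to0$. It gives a triangle
$$Z\lot_RM\to Z^{(J)}\to Z_{S_i}\to(Z\lot_RM)[1].$$
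Since $Z\lot_RM\in\cY\subseteq\cY_T$, every morphism $g\colon T\to Z_{S_i}$ lifts to $Z^{(J)}$. All components of the lift are zero, because $\Hom(T,Z)=0$. So $g$ vanishes after composition with any morphism $K\to T$ from a perfect complex.

Every morphism from a perfect $S_i$-complex to $T_i$ factors through $K_{S_i}\to T_i$ for some such $K$, as one sees from a cell resolution of $T$. By adjunction we conclude:
\begin{equation}\label{phantom}
\text{every composite }L\to T_i\to Z_{S_i}\text{ in }\Der(S_i)\text{ with }L\text{ perfect is zero.}
\end{equation}

Let $\varepsilon\colon T_i^{(H)}\to Z_{S_i}$ be the evaluation map, where $H=\Hom(T_i,Z_{S_i})$, and let $W$ be its cone. Both terms lie in $\cY_{T_i}$ and $\Hom(T_i,\varepsilon)$ is surjective. So $\Hom(T_i,W[j])=0$ for $j\geq0$, that is, $W[-1]\in\cY_{T_i}$. Let $\cS$ be the set given by (S2) for $T_i$, and let $L\in\cS$. Then $\Hom(L,W)=0$, so any morphism $L\to Z_{S_i}$ factors through $\varepsilon$. As $L$ is perfect, it factors through a finite subsum, and so it is zero by \eqref{phantom}. By (S2), $Z_{S_i}[-1]\in\cY_{T_i}$. This proves the claim.

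\smallskip
Put $X_0=R[n]\in\cY$. Given $X_k\in\cY$, complete the evaluation map to a triangle
$$X_{k+1}\to T^{(H_k)}\to X_k\to X_{k+1}[1],\qquad H_k=\Hom(T,X_k).$$
Then $X_{k+1}[1]\in\cY$ and $\Hom(T,X_{k+1}[1])=0$, so $X_{k+1}\in\cY$ by the claim. By the octahedral axiom, the fibre of the composite $R[n]\to X_{n+1}[n+1]$ lies in $\thick(\Add T)$. This composite is zero, because its target lies in $\Der^{\le-n-1}$. Hence $R[n]$ is a summand of the fibre.
\end{proof}

The hypothesis of Lemma \ref{generation} is supplied by the next lemma. Its proof adapts the countable reduction of Raynaud and Gruson \cite{RG}, used for tilting classes in \cite[\S2]{HST}, together with the Mittag-Leffler method of Bazzoni and Herbera \cite{BH}.

\begin{lemma}\label{orthogonal}
Let $R\to S$ be pure, and let $T\in\Der(R)$ be such that $U=T_S$ is silting. If $X\in\Der(R)$ and $X_S\in\cY_U$, then $X\in\cY_T$.
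\end{lemma}

\begin{proof}
The hypothesis on $X$ is stable under $[1]$, so it suffices to prove $\Hom(T,X[1])=0$. Put $Y=X_S$. Applying \eqref{inj} to $\RHom_R(K,X)$ shows that
\begin{equation}\label{pure}
\Hom_R(K,X)\to\Hom_R(K,Y)\text{ is injective for every perfect }K.
\end{equation}
Let $P=\bigoplus_{a\in A}P_a$ be a cell resolution of $T$. Let $\cS$ be given by (S2) for $U$, with its members represented by bounded complexes of finitely generated projective $S$-modules.

\smallskip
\emph{Step 1: $P_S$ is a homotopy retract of an $\cS$-cell complex.} Put $W_0=P_S$. Let $W_{k+1}$ be the cone of $\bigoplus L\to W_k$, where the sum runs over all chain maps $L\to W_k$ with $L\in\cS$. Then $W=\bigcup_kW_k$ is the cone of a chain map $v\colon Q\to P_S$, where $Q=\bigoplus_{b\in B}Q_b$ is an $\cS$-cell complex. Each chain map from $L\in\cS$ to $W$ lands in some $W_k$, so it is null-homotopic. Thus $W[-1]\in\cY_U$, and $\Hom(U,W)=0$. Hence there are a chain map $u\colon P_S\to Q$ and a homotopy $h$ on $P_S$ with
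$$1-vu=dh+hd.$$

\emph{Step 2: reduction to countable complexes.} Call a pair of closed sets $A'\subseteq A$, $B'\subseteq B$ \emph{stable} if
$$u((P_{A'})_S)\subseteq Q_{B'},\qquad v(Q_{B'})\subseteq(P_{A'})_S,\qquad h((P_{A'})_S)\subseteq(P_{A'})_S.$$
Unions of stable pairs are stable. Since all cells are finitely generated, closing up in $\omega$ steps puts each $a\in A$ into a countable stable pair. So there is a continuous well-ordered chain of stable pairs $(A_\alpha,B_\alpha)$, starting with the empty pair, such that the $A_\alpha$ exhaust $A$ and each $A_{\alpha+1}\setminus A_\alpha$ is countable.

Fix $\alpha$ and put $N=P_{A_{\alpha+1}}/P_{A_\alpha}$ and $Q'=Q_{B_{\alpha+1}}/Q_{B_\alpha}$. By Eklof's lemma it suffices to prove $\Hom(N,X[1])=0$. The maps $u,v,h$ induce maps, denoted by the same letters, that make $N_S$ a homotopy retract of the $\cS$-cell complex $Q'$. In particular, $\Hom_R(N,Y[1])=0$.

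\smallskip
\emph{Step 3: the Mittag-Leffler condition.} Write $N$ as the union of a chain $(N_k\mid k<\omega)$ of finite closed subcomplexes. Given $k$, choose a finite closed subcomplex $Q''\subseteq Q'$ containing $u((N_k)_S)$. Then choose $l\geq k$ such that $(N_l)_S$ contains $v(Q'')$ and $h((N_k)_S)$. The inclusion $(N_k)_S\to(N_l)_S$ is homotopic to the composite $vu$ through $Q''$.

Let $g\colon(N_l)_S\to Y$ be a morphism. As $\Hom(Q'/Q'',Y[1])=0$, the morphism $gv\colon Q''\to Y$ extends to some $g'\colon Q'\to Y$. Then $g'u$ and $g$ have the same restriction to $(N_k)_S$ in $\Der(S)$. By adjunction, every morphism $N_k\to Y$ that extends to $N_l$ also extends to $N$, and hence to $N_{l'}$ for all $l'\geq l$.

A morphism from $N_k$ extends to $N_{l'}$ if and only if its composite with $(N_{l'}/N_k)[-1]\to N_k$ is zero. So by \eqref{pure}, every morphism $N_k\to X$ that extends to $N_l$ extends to $N_{l'}$ for all $l'\ge l$. Thus the tower $(\Hom(N_k,X))_k$ is Mittag-Leffler, and the left term vanishes in the Milnor sequence
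$$0\to{\varprojlim}^1\Hom(N_k,X)\to\Hom(N,X[1])\to\varprojlim\Hom(N_k,X[1])\to0.$$
By \eqref{pure}, the right term embeds in $\varprojlim\Hom_R(N_k,Y[1])$, which is a quotient of $\Hom_R(N,Y[1])=0$. Hence $\Hom(N,X[1])=0$.
\end{proof}

\begin{theorem}\label{descent}
Let $R\to S$ be a pure homomorphism of commutative rings and $T\in\Der(R)$. Then $T$ is a silting complex if and only if $T\lot_RS$ is a silting complex over $S$.

In particular, if $S$ is faithfully flat and $n<\omega$, then an $R$-module $T$ is $n$-tilting if and only if $T\otimes_RS$ is an $n$-tilting $S$-module.
\end{theorem}

\begin{proof}
Ascent is known \cite{BHM}: if $T$ is silting, then $S\in\thick(\Add T_S)$, and $T\lot_RS^{(J)}\in\cY_T$ for all sets $J$ by (S2), so $\Add T_S\subseteq\cY_{T_S}$.

Conversely, let $T_S$ be silting. After a shift, it is isomorphic to a complex of projectives in degrees $-n,\dots,0$. By \eqref{inj}, the cohomology of $T$ lies in these degrees. By (S1) and Lemma \ref{orthogonal}, $\Hom(T,M[n+1])=0$ for every module $M$. So $T$ is isomorphic to a complex of projectives in degrees $-n,\dots,0$. Lemma \ref{orthogonal} now gives the hypothesis of Lemma \ref{generation} for the one-member family $(S)$, and so $T$ is silting. Since the bound $n$ is preserved, the statement about modules follows.
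\end{proof}

Being tilting cannot be tested on the stalks one at a time. For example, the subgroup of $\mathbb Q$ generated by all $1/p$, with $p$ prime, is locally free of rank one but not projective. It can, however, be tested on their product, since $R\to\prod_\m R_\m$ is pure.

\begin{corollary}
A module $T$ over a commutative ring $R$ is tilting if and only if $T\lot_R\prod_{\m\in\mSpec R}R_\m$ is a silting complex.
\end{corollary}

We finish with the tilting form of Theorem \ref{glue}. Let $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. The map $T\mapsto T^+$ is a bijection from the equivalence classes of $n$-tilting modules to those of $n$-cotilting modules of cofinite type \cite[15.18]{GT}. We call a family $(T_i)$ of $n$-tilting $S_i$-modules \emph{compatible} if $(T_i^+)$ is compatible.

For an $n$-cotilting module $C$ with class $\cC$, the class
$$\cC_{(j)}=\{M\mid\Ext^k_R(M,C)=0\text{ for all }k>j\}$$
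is again cotilting and depends only on $\cC$ \cite[15.13]{GT}. By \cite[\S\S5 and 9]{HS}, $C$ is of cofinite type if and only if every $\cC_{(j)}$ is closed under injective envelopes.

\begin{theorem}\label{tiltglue}
Let $(S_i)$ be a cover of a commutative ring $R$, and $n<\omega$. Then $T\mapsto(T\otimes_RS_i)$ is a bijection from the equivalence classes of $n$-tilting $R$-modules to the equivalence classes of compatible families of $n$-tilting $S_i$-modules.

The inverse is obtained as follows. Given a compatible family $(T_i)$, put $\cT=\{M\mid M\otimes_RS_i\in T_i^\perp\text{ for all }i\}$. There is an exact sequence
$$0\to K\to T\to\bigoplus_iT_i\to0$$
with $K\in\cT$ and $\Ext^1_R(T,\cT)=0$. For every such sequence, $T$ is an $n$-tilting module corresponding to $(T_i)$.
\end{theorem}

\begin{proof}
Flat base change preserves $n$-tilting modules \cite[\S2]{HST}, and $(T\otimes_RS_i)^+\cong(T^+)^{S_i}$. By Theorem \ref{glue}, the bijection will follow once we show that $D=\prod_iT_i^+$ is of cofinite type for every compatible family $(T_i)$.

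Let $\cC$ and $\cC^i$ be the classes of $D$ and $T_i^+$, and let $M\in\cC_{(j)}$. By \eqref{product}, $M\otimes_RS_i\in\cC^i_{(j)}$. So its injective envelope $E_i$ over $S_i$ lies in $\cC^i_{(j)}$. Since $D^{S_i}$ is equivalent to $T_i^+$, adjunction gives $E_i\in\cC_{(j)}$. The $R$-module $\prod_iE_i$ is injective, contains $M$, and lies in $\cC_{(j)}$. Hence so does its summand $E(M)$, and $D$ is of cofinite type.

Thus there is an $n$-tilting module $G$ with $G_{S_i}$ equivalent to $T_i$ for all $i$. The tilting class $G^\perp$ is definable, and $G^\perp|_{S_i}=T_i^\perp$ by adjunction. So $\cT=G^\perp$ by Theorem \ref{definable}, and $\bigoplus_iT_i\in\cT$. The cotorsion pair of a tilting module $G$ is complete and has kernel $\Add G$ \cite[Chapter 13]{GT}. So the required sequence exists, and for any such sequence $T\in\Add G$. In particular, $T$ has projective dimension at most $n$, and $T_{S_i}\in\Add G_{S_i}=\Add T_i$.

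As $K\in\cT$, the composite $T\to\bigoplus_jT_j\to T_i$ is surjective on $\Hom_R(G,-)$. Therefore the induced $S_i$-linear map $T_{S_i}\to T_i$ is surjective on $\Hom_{S_i}(G_{S_i},-)$. It splits, because $T_i\in\Add G_{S_i}$. So $\Add T_{S_i}=\Add T_i$, and $T_{S_i}$ is $n$-tilting and equivalent to $T_i$.

Finally, apply Lemma \ref{generation} to a projective resolution of $T$. The class $\cY$ there is the glued class of $(\cY_G|_{S_i})$, so it equals $\cY_G$ by (S2) and Theorem \ref{definable}. Since $T\in\Add G$, we have $\cY_G\subseteq\cY_T$. Hence $T$ is $n$-tilting.
\end{proof}

\begin{remark}
It was pointed out in \cite{TS} that $\bigoplus_\m T_\m$ need not be tilting, already for $n=0$. Theorem \ref{tiltglue} repairs this by one approximation; for $n=0$, it says that any projective module mapping onto $\bigoplus_\m R_\m$ is a generator. This is less explicit than the product in Theorem \ref{glue}, and we do not obtain a closed formula. Note also that boundedness is used in the last step of Lemma \ref{generation}, so Theorem \ref{descent} makes no claim about unbounded silting objects.
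\end{remark}

\end{document}
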